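\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Tr}{Tr}

\title{Auxiliary matrices at roots of unity without intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elementary proof is given of Korff's functional equation for the auxiliary matrices of the six-vertex model, for every root of unity of order at least three and every length of the spin-chain. The product of two auxiliary matrices is evaluated by restricting polynomials in two variables to the diagonal. Commutativity, which Korff had to assume, is then deduced from the quantum Wronskian. Neither the Yang--Baxter equation nor the representation theory of quantum groups is used. The spectral consequences are derived as well: two independent solutions of Baxter's $TQ$-equation for even roots of unity and odd chains and, in the remaining cases, the formula for the complete strings.
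\end{abstract}

\section{Introduction}

Baxter's method \cite{Bx} determines the eigenvalues $T(z)$ of the six-vertex transfer matrix on $M$ sites from polynomial solutions of the $TQ$-equation
\begin{equation}\label{TQ}
T(z)\mathcal Q(z)=\kappa\,\phi(zq^{-2})\mathcal Q(zq^{2})+\kappa^{-1}\phi(z)\mathcal Q(zq^{-2}),
\qquad \phi(z)=(zq^2-1)^M .
\end{equation}
We call the constant $\kappa$ the phase of the solution. Let $q$ be a primitive root of unity of order $N\ge 3$, and let $N'$ be the order of $q^2$. A solution can then be multiplied by any polynomial in $z^{N'}$. The zeroes of such a factor form complete strings, which are tied to the degeneracies of the transfer matrix \cite{DFM}. Equation (\ref{TQ}) does not fix the strings. Nor does it guarantee a second solution ``beyond the equator'' \cite{PS}.

Korff treated both questions in \cite{K3} by means of the auxiliary matrices $Q_\mu(z)$ of \cite{K1}. His central result is the functional equation
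\begin{equation}\label{QQQ}
Q_{\mu}(z\mu^{2}q^{2})Q_{\nu}(z)=\phi(z)\,Q_{\mu\nu q}(z\mu^{2}q^{2})
+q^{N'M}Q_{\mu\nu q^{1-N'}}(z\mu^{2}q^{2})\,T^{(N'-1)}(zq^{2}),
\end{equation}
where $T^{(n)}$ is the fusion matrix with an $n$-dimensional auxiliary space. To pass from (\ref{QQQ}) to the spectrum one also needs
\begin{equation}\label{comm}
[Q_\mu(z),Q_\nu(w)]=[Q_\mu(z),T^{(n)}(w)]=[T^{(m)}(z),T^{(n)}(w)]=0 .
\end{equation}
Our aim is a short proof of (\ref{QQQ}), (\ref{comm}) and their consequences, starting from the definitions.

\subsection{The approach through representation theory}

In \cite{K3} equation (\ref{QQQ}) comes from decomposing a tensor product of two nilpotent representations of the quantum loop algebra, in which the quotient has to be identified with another tensor product. The spectral analysis also uses a second decomposition from \cite{K1}, which gives the $TQ$-equation, as well as the fusion relation and the Yang--Baxter equation. The vanishing of the first commutator in (\ref{comm}) is Conjecture~1 of \cite{K2}. It is a hypothesis in \cite{K3} and in the sequel \cite{K4}, where the necessary intertwiners are available for $N=3,4,6$.

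\subsection{The approach through factorisation}

For generic $q$, Bazhanov, Lukyanov and Zamolodchikov showed that the trace over a Verma module is a product of two $Q$-operators \cite[eq.~(4.10)]{BLZ}. The reason is that a tensor product of two oscillator modules has an infinite filtration with shifted Verma modules as quotients; see also \cite{KT}. Commutativity is supplied by the universal $R$-matrix.

The work closest to ours is that of Miao, Lamers and Pasquier \cite{MLP}, which builds on \cite{LP}. They factorise a two-parameter transfer matrix with the help of intertwiners acting on two auxiliary spaces. They truncate it at roots of unity and obtain Wronskian, $TQ$ and interpolation formulae, and from these the structure of the strings. For odd $N$, Weston \cite{W} obtains a factorisation from an isomorphism between tensor products of cyclic representations.

We keep the plan of \cite{MLP}, which is to factorise first and truncate afterwards, and we simplify its two substantial steps.
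\begin{enumerate}
\item The factorisation is obtained from the filtration of \cite{BLZ,KT}, but only its first step is needed. We realise the tensor product on polynomials in $\xi,\eta$. The quotient map is then the substitution $\xi=\eta$, and its kernel is a copy of the whole space. The verification involves three scalar functions of degree at most one and is valid for every $q\neq0$.
\item Commutativity is deduced from the factorisation by looking at the lowest coefficient of a commutator in the Wronskian relation. No intertwiner exchanging two auxiliary spaces, or their parameters, has to be constructed or quoted.
\end{enumerate}
The splitting of the $L$-operator into two terms of rank one, on which the first step rests, is a standard device; compare \cite{BS,DKK,MLP}.

\subsection{Outline and results}

\begin{description}
\item[Sections 2 and 3.] We recall the definitions and express $Q_\mu$ and $T^{(n)}$ through one generating function for closed walks.
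\item[Sections 4 and 5.] We prove (\ref{QQQ}) and (\ref{comm}) for all $N\ge3$, $M\ge1$ and $\mu,\nu\in\mathbb C^\times$. The factorisation used there is derived in the appendix.
\item[Section 6.] We find the general form (\ref{form}) of the eigenvalues, including the dependence of the strings on $\mu$, and prove the inversion formula (\ref{inv}).
\item[Section 7.] For $N$ even and $M$ odd, every eigenvalue contains two independent solutions of (\ref{TQ}), of degrees $M/2\mp S^z$. In all other cases a nonzero eigenvalue contains only one, and its strings are given by (\ref{strings}). Together with (\ref{form}) this gives the two assertions of Conjecture~2 in \cite{K2}.
\item[Section 8.] We summarise the argument and comment on its scope.
\end{description}

\section{Fusion matrices and auxiliary matrices}

Our conventions are those of \cite{K3,K4}. The spin-chain is $(\mathbb C^2)^{\otimes M}$, with total spin $S^z=\frac12\sum_m\sigma^z_m$. Given operators $k,e,f$ on an auxiliary space, put
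\begin{equation}\label{L}
L(w)=\begin{pmatrix} wq\,k-k^{-1} & wq(q-q^{-1})\,kf\\ (q-q^{-1})\,ek^{-1} & wq\,k^{-1}-k\end{pmatrix},
\end{equation}
and write $L_m$ when this matrix acts on the $m$th spin. We fix square roots of $q,\mu,\nu$ and form the square roots of their products multiplicatively. Basis vectors outside the stated ranges are zero.

The fusion matrices are $T^{(n)}(z)=\Tr L_M(zq^n)\cdots L_1(zq^n)$, where for $0\le j<n$
\begin{equation}\label{repn}
k|j\rangle=q^{\frac{n-1}2-j}|j\rangle,\qquad f|j\rangle=[j+1]\,|j+1\rangle,\qquad e|j\rangle=[n-j]\,|j-1\rangle,
\end{equation}
and $[j]=(q^j-q^{-j})/(q-q^{-1})$. The transfer matrix is $T(z)=T^{(2)}(zq^{-2})$.

The auxiliary matrices are $Q_\mu(z)=\Tr L_M(z/\mu)\cdots L_1(z/\mu)$, where for $0\le j<N'$
\begin{equation}\label{repmu}
k|j\rangle=\frac{q^{-j}}{(\mu q)^{1/2}}|j\rangle,\qquad f|j\rangle=|j+1\rangle,\qquad
e|j\rangle=\frac{\mu+\mu^{-1}-\mu q^{2j}-\mu^{-1}q^{-2j}}{(q-q^{-1})^2}\,|j-1\rangle .
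\end{equation}
Observe that the eigenvalues of $k$ and $fe$ in (\ref{repn}) are given by the same formulae as in (\ref{repmu}), with $\mu=q^{-n}$.

\section{A generating function for closed walks}

In this section, the next one and the appendix, $q$ may be any nonzero number, except where $Q_\mu$ and $T^{(n)}$ are mentioned.

\subsection{Definition}

Let $D$ act on $\mathbb C[\zeta]$ by $(Dg)(\zeta)=g(q\zeta)$, and set
\begin{equation}\label{calL}
\mathcal L(x,y)=\begin{pmatrix} yD^{-1}-D & \zeta\,(xq^2D-yD^{-1})\\ \zeta^{-1}(D^{-1}-D) & xq^2D-D^{-1}\end{pmatrix}.
\end{equation}
The lower left entry annihilates constants, so all entries preserve $\mathbb C[\zeta]$. For an operator $X$ on a graded space write $\Tr_tX=\sum_{j\ge0}t^j\Tr X_{jj}$, where $X_{jj}$ is the diagonal block in degree $j$ and $t$ is a formal variable. Define
\begin{equation}\label{G}
G(x,y)=\Tr_t\,\mathcal L_M(x,y)\cdots\mathcal L_1(x,y).
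\end{equation}
Its matrix elements are polynomials in $x,y$ with coefficients in $\mathbb C[[t]]$. We denote by $G_n$ the part of $G$ of degree less than $n$ in $t$.

A pair of spin configurations selects one entry of $\mathcal L$ at each site. The diagonal entries preserve the degree in $\zeta$, the upper right entry raises it by one, and the lower left entry lowers it by one. A matrix element of $G$ is therefore a sum over closed walks on $\{0,1,2,\dots\}$ with a prescribed sequence of $M$ steps, and $t$ records the initial height. A closed walk crosses each edge equally often in both directions. Its weight is thus a product of factors
\begin{equation}\label{weights}
a_j(y)=yq^{-j}-q^j,\qquad d_j(x)=xq^{j+2}-q^{-j},\qquad c_j(x,y)=q\,(x+y-xq^{2j}-yq^{-2j}).
\end{equation}
Here $a_j$ and $d_j$ belong to level steps at height $j$ with spin up and spin down, and $c_j$ belongs to a pair of opposite crossings between $j-1$ and $j$.

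Since the walks are closed, $G$ commutes with $S^z$. From now on we work in a fixed sector $S^z=S$ and put
\[
\tau=tq^{2S}.
\]
In every walk the number of factors $a$ minus the number of factors $d$ is $2S$. For instance, all $c_j$ vanish at $x=y=0$, so that $G(0,0)=(-1)^M/(1-\tau)$.

\subsection{Reversing and cutting the walks}

\paragraph{Reversal.}
Running a closed walk backwards changes neither its weight nor its initial height. On matrix elements it amounts to transposing and reversing the order of the sites. Let $\Pi$ be the latter permutation. Then
\begin{equation}\label{rev}
G(x,y)\ \text{ is fixed by the anti-automorphism }\ X\mapsto\Pi X^{\mathsf T}\Pi .
\end{equation}

\paragraph{Cutting.}
Suppose that $c_n(x,y)=0$. A walk of nonzero weight then stays either below height $n$ or at heights $\ge n$. The walks of the first kind sum to $G_n$. For the others we use
\[
a_{n+j}(y)=q^{n}a_j(yq^{-2n}),\qquad d_{n+j}(x)=q^{-n}d_j(xq^{2n}),\qquad c_{n+j}(x,y)=c_j(xq^{2n},yq^{-2n}),
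\]
where the last equality holds because its two sides differ by $c_n(x,y)$. Hence
\begin{equation}\label{cut}
G_n(x,y)=G(x,y)-\tau^n\,G(xq^{2n},yq^{-2n}).
\end{equation}
As $c_n=q(1-q^{2n})(x-yq^{-2n})$, this applies when $y=xq^{2n}$ and also when $q^{2n}=1$. The two cases correspond to \cite[eq.~(4.6)]{BLZ} and \cite[eq.~(6.12)]{MLP}.

\paragraph{Relation with $Q_\mu$ and $T^{(n)}$.}
Expand the trace defining $Q_\mu(z)$ into walks in the same way. By (\ref{L}) and (\ref{repmu}) the three weights are $(\mu q)^{1/2}a_j$, $(\mu q)^{-1/2}d_j$ and $c_j$, evaluated at $(x,y)=(z,z\mu^{-2})$. The same is true for $T^{(n)}(z)$ with $\mu=q^{-n}$. Writing $F=G_{N'}|_{t=1}$, we obtain
\begin{equation}\label{dict}
Q_\mu(z)=(\mu q)^{S}F(z,z\mu^{-2}),\qquad T^{(n)}(z)=q^{(1-n)S}\,G_n(z,zq^{2n})\big|_{t=1}.
\end{equation}

\section{Factorisation and commutativity}

The appendix derives the identity
\begin{equation}\label{key}
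G(0,y)G(x,0)=(-1)^MG(x,y)+\tau\,G(0,y)G(x,0)
\end{equation}
directly from (\ref{calL}). Put $A(x)=(-1)^M(1-\tau)G(x,0)$ and $B(y)=G(0,y)$, so that $A(0)$ and $B(0)$ are invertible scalars. Then (\ref{key}) reads $G(x,y)=B(y)A(x)$. The anti-automorphism (\ref{rev}) fixes all three matrices, whence
\begin{equation}\label{fact}
G(x,y)=B(y)A(x)=A(x)B(y).
\end{equation}
Now take $n=1$ and $(x,y)=(z,zq^2)$ in (\ref{cut}). Since $a_0=d_0=zq^2-1$, we get the quantum Wronskian
\begin{equation}\label{wr}
A(z)B(zq^2)-\tau A(zq^2)B(z)=\phi(z).
\end{equation}

These two relations force commutativity. Fix $x$ and let $C(z)=[A(x),A(z)]$. The matrix $A(x)$ commutes with $B$ and with the scalar $\phi$, so its commutator with (\ref{wr}) is
\[
C(z)B(zq^2)=\tau\,C(zq^2)B(z).
\]
If $C_iz^i$ were the lowest nonzero term of $C(z)$, this would give $(1-\tau q^{2i})C_i=0$. That is impossible, because $1-\tau q^{2i}$ is invertible in $\mathbb C[[t]]$. Hence $C=0$. The same argument applies to $[B(y),B(z)]$, with the invertible factor $q^{2i}-\tau$. Thus \emph{all the matrices $A(x)$ and $B(y)$ commute with one another}.

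\section{The functional equation}

Let $q$ again be a root of unity of order $N\geq3$. By (\ref{cut}) and (\ref{fact}),
\begin{equation}\label{trunc}
G_{N'}(x,y)=(1-\tau^{N'})A(x)B(y),\qquad G_n(z,zq^{2n})=A(z)B(zq^{2n})-\tau^nA(zq^{2n})B(z).
\end{equation}
The left-hand sides therefore commute with each other. They are polynomials in $t$, so we may set $t=1$, and (\ref{dict}) gives (\ref{comm}). In the same way the first formula in (\ref{trunc}) gives
\begin{equation}\label{exch}
F(x,y)F(x',y')=F(x,y')F(x',y).
\end{equation}

Next write (\ref{wr}) as $G(z,zq^2)=\phi(z)+\tau G(zq^2,z)$, keep the terms of degree less than $N'$ in $t$, and set $t=1$. Since $z=zq^2\cdot q^{2(N'-1)}$, formula (\ref{dict}) turns the result into
\begin{equation}\label{red}
F(z,zq^2)=\phi(z)+q^{N'S}\,T^{(N'-1)}(zq^2).
\end{equation}
Combining (\ref{dict}), (\ref{exch}) and (\ref{red}), we find
\begin{align*}
Q_\mu(z\mu^2q^2)Q_\nu(z)&=(\mu\nu q^2)^S\,F(z\mu^2q^2,zq^2)\,F(z,z\nu^{-2})\\
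&=(\mu\nu q^2)^S\,F(z\mu^2q^2,z\nu^{-2})\,F(z,zq^2)\\
&=Q_{\mu\nu q}(z\mu^2q^2)\left[\phi(z)+q^{N'S}\,T^{(N'-1)}(zq^2)\right].
\end{align*}
Finally, $Q_{\mu\nu q}=q^{N'S}Q_{\mu\nu q^{1-N'}}$ by (\ref{dict}), and $q^{2N'S}=q^{N'M}$ because $M-2S$ is even. This proves (\ref{QQQ}).

\section{The spectrum of the auxiliary matrices}

\subsection{The form of the eigenvalues}

We first check diagonalisability. Suppose $c_n(x,y)=0$ and put $x'=\bar xq^{-2n-2}$, $y'=\bar yq^{2n-2}$. Since $|q|=1$, the weights (\ref{weights}) satisfy
\[
\overline{a_{n-1-j}(y)}=q^{1-n}a_j(y'),\qquad \overline{d_{n-1-j}(x)}=q^{n-1}d_j(x'),\qquad \overline{c_{n-j}(x,y)}=c_j(x',y').
\]
The reflection $j\mapsto n-1-j$ interchanges up-steps and down-steps, which transposes the matrix element. So $G_n(x,y)^*=q^{2(1-n)S}G_n(x',y')$ at $t=1$. In particular $F(x,y)^*$ is a multiple of $F(\bar xq^{-2},\bar yq^{-2})$, and $T^{(n)}(z)^*=T^{(n)}(\bar zq^{-2n-2})$. The commuting matrices $F(x,y)$ and $T^{(n)}(z)$ are therefore normal and have a common eigenbasis, independent of $x,y,z$.

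Fix a common eigenvector, and let $F$, $Q_\mu$ and $T$ also stand for the eigenvalues on it. Assume that the polynomial $F$ is not zero. Choosing $x',y'$ in (\ref{exch}) with $F(x',y')\neq0$ shows that
\begin{equation}\label{UV}
F(x,y)=U(x)V(y)
\end{equation}
for two polynomials $U$ and $V$.

A complete string is a set $\{w,wq^2,\dots,wq^{2N'-2}\}$ with $w\ne0$. Call a polynomial \emph{reduced} if it equals $1$ at the origin and its zeroes contain no complete string. Moving a constant from $U$ to $V$, we can write uniquely
\[
U(z)=z^{n_0}Q^+(z)R_+(z^{N'}),\qquad V(z)=\mathrm{const}\cdot z^{n_\infty-n_0}P(z)R_-(z^{N'}),
\]
with $Q^+$ and $P$ reduced and with polynomials $R_\pm$ such that $R_\pm(0)=1$. Put $s=S+2n_0$. By (\ref{dict}),
\begin{equation}\label{form}
Q_\mu(z)=\mathcal N_\mu\,z^{n_\infty}\,Q^+(z)\,P(z\mu^{-2})\,R_+(z^{N'})\,R_-(z^{N'}\mu^{-2N'}),
\qquad \mathcal N_\mu\propto\mu^{\,s-2n_\infty}.
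\end{equation}
Thus \emph{each of the $n_S=\deg R_+R_-$ complete strings is either independent of $\mu$ or scales with $\mu^2$}. Following \cite{K3} we set $Q^-(z)=Q_{q^{-N'}}(z)/Q^+(z)$. With $h(z)=z^{n_0}R_+(z^{N'})$ this means
\begin{equation}\label{h}
U=h\,Q^+,\qquad V=q^{(N'-1)S}\,Q^-/h,\qquad h(zq^2)=q^{2n_0}h(z).
\end{equation}

\subsection{The $TQ$-equation}

Abbreviate $z_\ell=zq^{2\ell}$, $A_\ell=A(z_\ell)$ and $B_\ell=B(z_\ell)$. We have
\begin{align*}
(A_{-1}B_1-\tau^2A_1B_{-1})\,A_0&=\tau\,\phi(z_{-1})A_1+\phi(z)A_{-1},\\
(A_{-1}B_1-\tau^2A_1B_{-1})\,B_0&=\phi(z_{-1})B_1+\tau\,\phi(z)B_{-1},
\end{align*}
as one sees by substituting (\ref{wr}) for $\phi$: two of the four resulting terms cancel. By (\ref{trunc}) the bracket is $G_2(z_{-1},z_1)$, which becomes $q^ST(z)$ at $t=1$. Multiply the first line by $(1-\tau^{N'})B(y)$ and the second by $(1-\tau^{N'})A(x)$, and set $t=1$. It follows that $U$ and $V$ solve (\ref{TQ}) with phases $q^S$ and $q^{-S}$. By (\ref{h}), \emph{the polynomials $Q^\pm$ solve (\ref{TQ}) with phases $q^{\pm s}$}. Evaluation at their zeroes gives the Bethe ansatz equations on the two sides of the equator.

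\subsection{The inversion formula}

Both $A(z)$ and $B(z)$ are invertible as power series in $t$ and $z$. Equation (\ref{wr}) at $z_{\ell-1}$ can thus be written in the two forms
\[
\frac{(z_\ell-1)^M}{A_\ell A_{\ell-1}}=\frac{B_\ell}{A_\ell}-\tau\frac{B_{\ell-1}}{A_{\ell-1}},\qquad
\frac{(z_\ell-1)^M}{B_\ell B_{\ell-1}}=\frac{A_{\ell-1}}{B_{\ell-1}}-\tau\frac{A_\ell}{B_\ell}.
\]
Multiply them by $\tau^{N'-\ell}$ and $\tau^{\ell-1}$ respectively, and sum over $1\le\ell\le N'$. The sums telescope to $(1-\tau^{N'})B_0/A_0$ and $(1-\tau^{N'})A_0/B_0$. By (\ref{trunc}) this says
\[
\sum_{\ell=1}^{N'}\frac{\tau^{N'-\ell}(z_\ell-1)^M}{G_{N'}(z_\ell,z)\,G_{N'}(z_{\ell-1},z)}
=\frac1{G_{N'}(z,z)}
=\sum_{\ell=1}^{N'}\frac{\tau^{\ell-1}(z_\ell-1)^M}{G_{N'}(z,z_\ell)\,G_{N'}(z,z_{\ell-1})}.
\]
After clearing denominators these are polynomial identities in $t$ and $z$. We may therefore set $t=1$ and apply them to our eigenvector, with the result
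\[
\frac{V(z)}{U(z)}=\sum_{\ell=1}^{N'}\frac{q^{2(N'-\ell)S}(z_\ell-1)^M}{U(z_\ell)U(z_{\ell-1})},\qquad
\frac{U(z)}{V(z)}=\sum_{\ell=1}^{N'}\frac{q^{2(\ell-1)S}(z_\ell-1)^M}{V(z_\ell)V(z_{\ell-1})}.
\]
Inserting (\ref{h}), we obtain for every nonzero eigenvalue\footnote{In the preprint \cite{K3} the exponent under the sum is printed as $-2\ell s$ for both signs. The lower sign requires $+2\ell s$, as in the expression for the fusion matrices from which the formula is deduced there.}
\begin{equation}\label{inv}
Q^\mp(z)=q^{\pm(N'+1)s}\,Q^\pm(z)\sum_{\ell=1}^{N'}\frac{q^{\mp2\ell s}(zq^{2\ell}-1)^M}{Q^\pm(zq^{2\ell})Q^\pm(zq^{2\ell-2})}.
\end{equation}

\section{Two solutions or complete strings}

Multiply (\ref{wr}) by $1-\tau^{N'}$ and set $t=1$. This gives
\begin{equation}\label{wrF}
F(z,zq^2)-q^{2S}F(zq^2,z)=(1-q^{N'M})\,\phi(z).
\end{equation}
The number $q^{N'M}$ equals $-1$ if $N$ is even and $M$ is odd, and equals $1$ otherwise.

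\paragraph{Even $N$ and odd $M$.}
The right-hand side of (\ref{wrF}) is $2\phi(z)$. Hence no eigenvalue $F$ is zero, and
\[
U(z)V(zq^2)-q^{2S}U(zq^2)V(z)=2\phi(z).
\]
At $z=0$ this reads $(1-q^{2S})U(0)V(0)=-2$, so $n_\infty=0$ and $s=S$. A complete string of zeroes of $U$ or $V$ would consist of zeroes of $\phi$. As $\phi$ has only one distinct zero and $N'\ge2$, we have $n_S=0$.

The variable $x$ occurs only in the second column of (\ref{calL}), and $y$ only in the first row. Therefore $\deg U\le M/2-S$ and $\deg V\le M/2+S$. Both bounds are attained, since $\deg\phi=M$. We conclude that $\mathcal Q^+=U/U(0)$ and $\mathcal Q^-=V/V(0)$ are reduced solutions of (\ref{TQ}) with phases $q^{\pm S}$ and degrees $M/2\mp S$, and that
\[
Q_\mu(z)=\frac{2(\mu q)^S}{q^{2S}-1}\,\mathcal Q^+(z)\,\mathcal Q^-(z\mu^{-2}).
\]
The two solutions are independent, because their Wronskian is
\begin{equation}\label{wrQ}
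q^{S}\mathcal Q^+(zq^2)\mathcal Q^-(z)-q^{-S}\mathcal Q^+(z)\mathcal Q^-(zq^2)=(q^S-q^{-S})(1-zq^2)^M\neq0 .
\end{equation}

\paragraph{Odd $N$ or even $M$.}
Two reduced polynomials coincide if their ratio is invariant under $z\mapsto zq^2$. Indeed, along each orbit $\{wq^{2\ell}\}$ the multiplicities of their zeroes differ by a constant, and both have minimum zero.

Let $F\neq0$. The right-hand side of (\ref{wrF}) now vanishes, so $z\mapsto zq^2$ multiplies $V/U$, and hence $P/Q^+$, by a constant. For $P/Q^+$ this constant is $1$, as one sees at $z=0$. Thus $P=Q^+$, and (\ref{inv}) becomes the formula for the complete strings,
\begin{equation}\label{strings}
\mathcal N_{q^{-N'}}\,z^{n_\infty}R_+(z^{N'})R_-(z^{N'})
=q^{(N'+1)s}\sum_{\ell=1}^{N'}\frac{q^{-2\ell s}(zq^{2\ell}-1)^M}{Q^+(zq^{2\ell})Q^+(zq^{2\ell-2})}.
\end{equation}

\paragraph{Uniqueness and counting.}
We keep the assumptions $q^{N'M}=1$ and $F\ne0$, and show that there is no second solution. Let $\mathcal Q$ be any polynomial with $\mathcal Q(0)=1$ which solves (\ref{TQ}) for the same $T$, with some phase $\kappa$. Setting $z=0$ gives $\kappa=q^{\pm s}$, so $\lambda=\kappa q^{-s}$ satisfies $\lambda^{N'}=1$. Put
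\[
W(z)=Q^+(zq^2)\mathcal Q(z)-\lambda\,Q^+(z)\mathcal Q(zq^2),\qquad \rho=\mathcal Q/Q^+ .
\]
Eliminating $T$ between the two $TQ$-equations shows that $z\mapsto zq^2$ multiplies $W/\phi$ by $\lambda^{-1}q^{-2s}$. Consequently
\[
\frac{W(z)}{\phi(z)}\sum_{\ell=1}^{N'}\frac{q^{-2(\ell-1)s}(z_\ell-1)^M}{Q^+(z_\ell)Q^+(z_{\ell-1})}
=\sum_{\ell=1}^{N'}\frac{\lambda^{\ell-1}W(z_{\ell-1})}{Q^+(z_\ell)Q^+(z_{\ell-1})}
=\sum_{\ell=1}^{N'}\left[\lambda^{\ell-1}\rho(z_{\ell-1})-\lambda^{\ell}\rho(z_\ell)\right]=0 .
\]
The sum on the left is nonzero by (\ref{strings}). Hence $W=0$, which means that $\kappa=q^s$ and $\rho(zq^2)=\rho(z)$. This has two consequences when $q^{N'M}=1$.
\begin{enumerate}
\item If an eigenvalue $T$ admits polynomial solutions $\mathcal Q^\pm$ with phases $q^{\pm S}$, with $\mathcal Q^\pm(0)=1$ and with the nonzero Wronskian (\ref{wrQ}), then the corresponding eigenvalue of the auxiliary matrix is identically zero.
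\item All nonzero eigenvalues (\ref{form}) belonging to one eigenvalue $T(z)$ have the same $Q^+$ and $q^s$. By (\ref{strings}) they also have the same $n_\infty$ and the same product $R_+R_-$. Apart from the normalisation $\mathcal N_\mu$, they differ only in how the $n_S$ strings are distributed between $R_+$ and $R_-$. There are at most $2^{n_S}$ such distributions.
\end{enumerate}

\section{Conclusions}

The functional equation (\ref{QQQ}) and the commutation relations (\ref{comm}) follow from three properties of the series $G$: its walks can be reversed, they can be cut at an edge of weight zero, and it obeys (\ref{key}). The order of $q$ and the parity of $M$ play no role in these properties. The root of unity enters only afterwards, through the factor $1-\tau^{N'}$ in (\ref{trunc}). At $t=1$ this factor is $2$ or $0$, which accounts for the two kinds of spectrum found in \cite{K3}.

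The bound $2^{n_S}$ is what the argument in Section~6 of \cite{K3} establishes. That paper goes on to interpret this number as the dimension of the degenerate eigenspace, in line with the loop algebra symmetry \cite{DFM}. We do not claim that equality, and taken literally it needs a qualification. For $N=M=4$ the state with all spins up has $F=(y-1)^4+(y+1)^4$, so $n_S=2$. Yet $T(0)=q^{S}+q^{-S}$ takes the value $-2$ only in the two one-dimensional sectors $S=\pm2$.

\appendix

\section{Derivation of the factorisation}

We prove (\ref{key}). Collecting the coefficients of $D^{\pm1}$ in (\ref{calL}) gives
\[
\mathcal L(x,y)=\sum_{\epsilon=\pm1}u_\epsilon(y,\zeta)\,v_\epsilon(x,\zeta)\,D^\epsilon,
\]
with the column and row vectors
\[
u_-=\begin{pmatrix}y\\ \zeta^{-1}\end{pmatrix},\qquad u_+=\begin{pmatrix}1\\ \zeta^{-1}\end{pmatrix},\qquad
v_-=(1,\,-\zeta),\qquad v_+=(-1,\,xq^2\zeta).
\]
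Take two copies of $\mathcal L$, acting on the same spin and on the variables $\xi$ and $\eta$, and put $\Lambda=\mathcal L^{\xi}(0,y)\,\mathcal L^{\eta}(x,0)$. Operators which act on different spins and different variables commute. Therefore
\[
G(0,y)G(x,0)=\Tr_t\,\Lambda_M\cdots\Lambda_1,
\]
where the trace is over $\mathbb C[\xi,\eta]$, graded by total degree. With $r=\xi/\eta$ we have
\begin{equation}\label{Lam}
\Lambda=\sum_{\epsilon,\delta=\pm1}m_{\epsilon\delta}(r)\,u_\epsilon(y,\xi)\,v_\delta(x,\eta)\,D_\xi^\epsilon D_\eta^\delta ,
\end{equation}
where the scalars $m_{\epsilon\delta}=v_\epsilon(0,\xi)\,u_\delta(0,\eta)$ are
\[
m_{--}=-r,\qquad m_{-+}=1-r,\qquad m_{+-}=0,\qquad m_{++}=-1 .
\]

\paragraph{Restriction to the diagonal.}
Define $p:\mathbb C[\xi,\eta]\to\mathbb C[\zeta]$ by $(pg)(\zeta)=g(\zeta,\zeta)$. This map is onto and preserves degrees. At $r=1$ the matrix $(m_{\epsilon\delta})$ is minus the identity, so (\ref{Lam}) gives
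\begin{equation}\label{proj}
p\,\Lambda=-\mathcal L(x,y)\,p .
\end{equation}

\paragraph{The kernel.}
The kernel of $p$ consists of the multiples of $\xi-\eta$. It is the image of the injective map $(\imath g)(\xi,\eta)=(\xi-\eta)\,g(q^{-2}\xi,\eta)$, which raises degrees by one. Moving $D_\xi^\epsilon D_\eta^\delta$ past the factor $\xi-\eta$ multiplies that factor by $(q^\epsilon r-q^\delta)/(r-1)$. Now
\[
\frac{q^\epsilon r-q^\delta}{r-1}\,m_{\epsilon\delta}(r)=q\,m_{\epsilon\delta}(q^{-2}r),
\]
since for the three nonzero entries both sides equal $-r/q$, $\,q-r/q$ and $-q$. Moreover $q\,u_\epsilon(y,\xi)=q^{\sigma^z}u_\epsilon(y,q^{-2}\xi)$. Inserting these two identities into (\ref{Lam}) yields
\begin{equation}\label{incl}
\Lambda\,\imath=\imath\,q^{\sigma^z}\Lambda .
\end{equation}

The trace of $\Lambda_M\cdots\Lambda_1$ is the sum of its traces on the graded invariant subspace $\ker p$ and on the quotient. By (\ref{proj}) the quotient contributes $(-1)^MG(x,y)$. By (\ref{incl}) the kernel contributes $t\,q^{2S^z}G(0,y)G(x,0)$, the factor $t$ coming from the shift in degree. This is (\ref{key}).

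\end{document}
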